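\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rmd{\,\mathrm{d}}
\def\ii{\mathrm{i}}
\def\R{\mathbb{R}}
\def\P{\mathbf{P}}
\def\Pp{\mathbf{P}^{\perp}}
\def\N{\mathcal{N}}
\def\K{\mathcal{K}}
\def\Z{\mathcal{Z}}
\def\sA{\mathsf{A}}
\def\sE{\mathsf{E}}
\def\sD{\mathsf{D}}
\def\bD{\overline{\mathsf{D}}}
\def\sS{\mathsf{S}}
\def\mm{\mathbf{m}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp time decay of the microscopic part]
{Sharp time decay of the microscopic part for bounded solutions of the Boltzmann equation with cutoff soft potentials}
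\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei, Wei, Yang and Zhao recently proved the bound $\|w_\ell\Pp f\|^2\lesssim(1+t)^{-5/2}$ for the microscopic part of small $H^4$ perturbations of a Maxwellian in the whole space, assuming $\ell\ge4$ and the weight $w_{\ell+3/2}$ on the data. We prove this bound for global solutions that are merely bounded in a weighted supremum norm, without smallness or derivatives, and for every real $\ell$. For integrable data the weight $w_{\ell+5/4}$, in a dyadic sense, is necessary and sufficient. We compute the leading term, which gives a matching lower bound. More generally, we characterize the data for which $\|w_\ell\Pp f\|=O(t^{-r})$ for each $0<r\le7/4$. Examples show that this range is maximal and that boundedness cannot simply be omitted.
\end{abstract}

\keywords{Boltzmann equation, soft potentials, optimal time decay, large solutions}
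\subjclass[2020]{35Q20, 35B40, 76P05}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem}
This paper concerns the Cauchy problem
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F(0,x,v)=F_0(x,v)\ge0,\qquad x,v\in\R^3,
\end{equation}
where
\[
Q(F,G)=\int_{\R^3\times\mathbb S^2}B\,[F(u')G(v')-F(u)G(v)]\rmd u\rmd\omega,
\]
$v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. The kernel is a soft potential with Grad's cutoff:
\[
B=|v-u|^\gamma b(\cos\theta),\qquad -3<\gamma<0,\qquad 0\le b\le C\cos\theta,\qquad \cos\theta=\frac{|(v-u)\cdot\omega|}{|v-u|}.
\]
As in \cite{LWYZ}, it is understood that $b$ is nontrivial and that the standard coercivity estimate, Lemma \ref{lem:coer}, holds. Positivity of $b$ almost everywhere is enough.

Near a global Maxwellian, an integrable perturbation is expected to decay in $L^2$ like $t^{-3/4}$, and its microscopic part like $t^{-5/4}$. For hard potentials and small data both rates are known; see Zhong \cite{Zhong} and, in critical Besov spaces, Liu--Shou--Xu \cite{LSX}. The link with the Navier--Stokes system for large times goes back to Ellis--Pinsky \cite{EP} and Kawashima--Matsumura--Nishida \cite{KMN}.

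For soft potentials fast particles rarely collide, and decay in time has to be paid for by decay in velocity \cite{Caflisch,Guo03,SG}. In the whole space, spectral methods were developed by Ukai--Asano \cite{UA} for $\gamma>-1$, and by Wu--Sun \cite{WS} and Yang--Yu (see the account in \cite{LWYZ}) for $\gamma>-3$. Lin--Lyu--Wang--Wu \cite{LLWW} obtained the rate $t^{-3/4}$ for small data without Sobolev regularity when $\gamma>-2$. For the squared norm of the microscopic part, Strain's method \cite{Strain} gives $t^{-5/2+\varepsilon}$. Lei--Wei--Yang--Zhao \cite{LWYZ} removed the $\varepsilon$. In the notation introduced below, they proved
\begin{equation}\label{LWYZ}
\|w_{\ell}\Pp f(t)\|^2\lesssim\epsilon_0^2(1+t)^{-\frac52}
\end{equation}
provided that $\ell\ge N\ge4$ and that
\begin{equation}\label{LWYZdata}
\epsilon_0^2=\sum_{|\alpha|+|\alpha'|\le N}\|w_{\ell+\frac32-|\alpha'|}\partial_x^\alpha\partial_v^{\alpha'}f_0\|^2+\|w_{\frac N2}f_0\|^2_{L^2_vL^1_x}
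\end{equation}
is small. Our aim is to determine exactly when the rate in \eqref{LWYZ} holds, and whether it is attained.

\subsection{Reformulation}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\mu^{1/2}f$. Then \eqref{BE} becomes
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf+Lf=\Gamma(f,f),\qquad f(0)=f_0,
\end{equation}
with $\Gamma(g,h)=\mu^{-1/2}Q(\mu^{1/2}g,\mu^{1/2}h)$ and $L=\nu-K$, where $\nu=\int B\mu(u)\rmd u\rmd\omega\sim\jb v^\gamma$ and
\[
Kg=\int B\mu^{\frac12}(u)\big[\mu^{\frac12}(u')g(v')+\mu^{\frac12}(v')g(u')-\mu^{\frac12}(v)g(u)\big]\rmd u\rmd\omega .
\]
Let $\P$ be the orthogonal projection onto $\N=\ker L=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}\mu^{1/2}$, and let $\Pp=\mathbf I-\P$. We write $L^{-1}\psi$ for the solution $\phi\perp\N$ of $L\phi=\Pp\psi$; see Lemma \ref{lem:inv}. The mild form of \eqref{eq} is
\begin{equation}\label{mild}
f(t,x,v)=f^\flat(t,x,v)+\int_0^te^{-\nu s}\big[Kf+\Gamma(f,f)\big](t-s,x-sv,v)\rmd s,
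\end{equation}
where $f^\flat(t,x,v)=e^{-\nu t}f_0(x-tv,v)$. A \emph{bounded solution} is a measurable $f$ with $F\ge0$ which satisfies \eqref{mild} for all $t\ge0$ and almost all $(x,v)$, and for which
\begin{equation}\label{bdd}
\|f_0\|_{L^2_{x,v}}+\sup_{t\ge0}\|\jb v^\beta f(t)\|_{L^\infty_{x,v}}\le M
\end{equation}
with some $\beta>0$ and $M<\infty$. Here $\beta$ may be arbitrarily small and $M$ arbitrarily large.

Two quantities will measure the data. The first concerns large velocities. With $w_k=\jb v^{-\gamma k}$, $\mathbb V_0=\{|v|<2\}$ and $\mathbb V_j=\{2^j\le|v|<2^{j+1}\}$ for $j\ge1$, set
\[
[f_0]_k=\sup_{j\ge0}\|w_kf_0\|_{L^2(\R^3\times\mathbb V_j)}\le\|w_kf_0\|_{L^2_{x,v}} .
\]
The second concerns low frequencies. Let $\hat f$ be the Fourier transform in $x$, let $T=\ii v\cdot\xi$, and put
\begin{equation}\label{Phi}
\Phi(\xi)=\P+\Phi_1+\Phi_2,\qquad \Phi_1=-\P TL^{-1},\qquad\Phi_2=(\P T\Phi_1-\Phi_1T)L^{-1}.
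\end{equation}
Thus $\Phi g\in\N$ consists of finitely many velocity moments of $g$. Set
\[
\{f_0\}_r=\sup_{0<\rho\le1}\rho^{1-2r}\|\Phi\hat f_0\|_{L^2(\{|\xi|\le\rho\}\times\R^3_v)} .
\]

To describe the asymptotic profile, let $n=\xi/|\xi|$ and consider on $\N$ the symmetric operators
\[
\sE=\P(v\cdot n)\P=\sum_cc\,\Pi_c,\qquad \sD=\P(v\cdot n)L^{-1}(v\cdot n)\P,\qquad\bD=\sum_c\Pi_c\sD\Pi_c .
\]
Here $c$ runs over the eigenvalues $0,\pm\sqrt{5/3}$ of $\sE$, and $\Pi_c$ are the spectral projections. Let $\sS(t,\xi)=\exp(-\ii t|\xi|\sE-t|\xi|^2\bD)$. For $\mm\in\N$ define
\begin{equation}\label{profile}
\hat\Psi(t,\xi)=-L^{-1}T\,\sS(t,\xi)\mm,\qquad
\mathcal Q_\ell(\mm)=\sum_c\int_{\R^3}\big|w_\ell L^{-1}(v\cdot\xi)e^{-|\xi|^2\bD}\Pi_c\mm\big|_{L^2_v}^2\frac{\rmd\xi}{(2\pi)^3}.
\end{equation}

\subsection{Main results}
From now on $\|\cdot\|$ is the norm of $L^2_{x,v}$.

\begin{theorem}\label{thm1}
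Let $-3<\gamma<0$ and $\ell\in\R$. Let $f$ be a bounded solution with
\[
N_0=\iint\jb v^2|F_0-\mu|\rmd x\rmd v<\infty,
\]
and let $\mm=\int\P f_0\rmd x$. Then $\sup_{t\ge0}(1+t)^{5/2}\|w_\ell\Pp f(t)\|^2$ is finite if and only if $[f_0]_{\ell+5/4}$ is finite. In that case, with $A=\|f_0\|+N_0+[f_0]_{\ell+5/4}$,
\begin{equation}\label{main1}
\|w_\ell\Pp f(t)\|^2\le C(A+A^2)^2(1+t)^{-\frac52},
\end{equation}
where $C$ depends only on $\gamma,b,\beta,M,\ell$. Moreover, as $t\to\infty$,
\begin{gather}
\|w_\ell(\Pp f-\Psi-f^\flat)(t)\|=o(t^{-\frac54}),\label{main2}\\
\|w_\ell\Pp f(t)\|^2=\mathcal Q_\ell(\mm)\,t^{-\frac52}+\|w_\ell e^{-\nu t}f_0\|^2+o(t^{-\frac52}).\label{main3}
\end{gather}
The quadratic form $\mathcal Q_\ell$ is positive definite.
\end{theorem}

The integrability of the data can in turn be replaced by a necessary and sufficient condition, and the same can be done for other rates.

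\begin{theorem}\label{thm2}
Let $-3<\gamma<0$, $\ell\in\R$ and $0<r\le\frac74$. For every bounded solution,
\[
\sup_{t\ge0}(1+t)^r\|w_\ell\Pp f(t)\|<\infty\quad\Longleftrightarrow\quad A:=[f_0]_{\ell+r}+\{f_0\}_r<\infty .
\]
The supremum is at most $C(A+A^2)$, where $C$ depends only on $\gamma,b,\beta,M,\ell,r$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \eqref{LWYZ}. Indeed, the energy estimate of \cite{LWYZ} bounds $w_1f$ in $H^4(\R^6)\subset L^\infty$, and $A\lesssim\epsilon_0$. More generally, all data with $F_0\ge0$ and $\|f_0\|+\|\jb v^\beta f_0\|_{L^\infty}$ small generate bounded solutions (Proposition \ref{prop:small}); neither $N_0$ nor $[f_0]_{\ell+5/4}$ has to be small. The large amplitude solutions in $\R^3$ of Duan--Huang--Wang--Yang \cite[Theorem 1.1]{DHWY} are also bounded solutions with $N_0<\infty$.
\end{remark}

\begin{remark}
The loss of weight is exactly $5/4$, against $3/2$ in \eqref{LWYZdata}. For $\ell>-5/4$ and a bump function $\chi\ge0$, the small smooth datum $\varepsilon\chi(x)\jb v^{-3/2}w_{-\ell-5/4}\log(1+\jb v)$ misses our condition by a logarithm, and so the rate fails for it.

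If $w_{\ell+5/4}f_0\in L^2$, the second term in \eqref{main3} is $o(t^{-5/2})$ by dominated convergence, and
\[
\lim_{t\to\infty}t^{\frac52}\|w_\ell\Pp f(t)\|^2=\mathcal Q_\ell(\mm).
\]
The limit is positive unless the mass, momentum and energy of $F_0-\mu$ all vanish. For $\ell=-5/4$ no weight is required. In particular the stress and the heat flux of $\Pp f$ are $O(t^{-5/4})$ in $L^2_x$ for every bounded solution with $N_0<\infty$.
\end{remark}

\begin{remark}
In the condition $\{f_0\}_r<\infty$ one may drop $\Phi_2$ if $r\le3/2$, and also $\Phi_1$ if $r\le1$. The condition is automatic if $r\le1/2$. Theorem \ref{thm2} is false for every $r>7/4$ (Proposition \ref{prop:74}).

We do not prove global existence for large data, and there \eqref{bdd} is a hypothesis. It cannot simply be omitted: Proposition \ref{prop:heat} gives $f_0\in C_c^\infty$ for which $\|w_\ell\Pp f(t)\|$ becomes infinite in finite time.
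\end{remark}

\subsection{Strategy of the proof}
\subsubsection{The approach of Lei, Wei, Yang and Zhao}
In \cite{LWYZ} the damping factor $e^{-\nu(v)(t-s)}$ is kept inside the energy estimate. Since this factor does not combine well with $K$ and $\Gamma$, the estimate is localized to the sets $\mathbb V_j$. The time weight $(1+t)^{5/2}$ is then lowered in three steps, each of which costs $w_{1/2}$.

\subsubsection{The present approach}
There are three ingredients.

\emph{(i) A polynomial damping factor.} We keep the idea of a weight depending on $\nu(v)(t-s)$, but use
\begin{equation}\label{Omega}
\Omega_{t-s}(v),\qquad\text{where}\quad\Omega_\tau=w_\ell\,(1+\tau\jb v^\gamma)^{-3}.
\end{equation}
The estimates for $K$ and $\Gamma$ hold uniformly in $\tau$ for these weights. A single energy inequality then gives the exact loss of weight.

\emph{(ii) Entropy and dispersion.} By the $H$-theorem a bounded solution is close to free transport for most times, and free transport disperses. This shows that $\|f(t)\|_{L^\infty}$ is small up to a square integrable function of time, which replaces smallness of the data. Deriving decay from a priori bounds is in the spirit of Desvillettes--Villani \cite{DV}. The passage from entropy to supremum bounds follows Guo \cite{Guo10} and \cite{DHWY}.

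\emph{(iii) A corrected fluid variable.} The moments $\Phi\hat f$ solve a closed system up to errors of order $|\xi|^3$ and a nonlinear flux. This is a Chapman--Enskog expansion of the left eigenfunctions. Theorem \ref{thm2} is a kinetic counterpart of the decay characterizations for fluid equations \cite{Wiegner,Brandolese}. A first order correction like $\Phi_1$ appears for hyperbolic balance laws in Shou--Xu--Zhang \cite{SXZ}.

\subsection{Notation}
\begin{itemize}
\item $\jb v=(1+|v|^2)^{1/2}$ and $\hat g(\xi)=\int e^{-\ii x\cdot\xi}g\rmd x$.
\item $\jb{\cdot,\cdot}$ is the inner product of $L^2_v$ and $|\cdot|_p$ is the norm of $L^p_v$. Further, $|g|_\nu=|\nu^{1/2}g|_2$ and $|g|_*=|\mu^{1/4}g|_2$.
\item $\|\cdot\|$, $\|\cdot\|_\nu$, $\|\cdot\|_*$ are the $L^2_x$ norms of $|\cdot|_2$, $|\cdot|_\nu$, $|\cdot|_*$. The norm of $L^\infty_{x,v}$ is $\|\cdot\|_\infty$, and that of $L^2(\{|\xi|\le\rho\}\times\R^3_v)$ is $\|\cdot\|_{B_\rho}$.
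\item $\Z$ is the space of functions $\psi(v)$ with $\jb v^k\mu^{-1/4}\psi\in L^\infty$ for all $k$.
\item $C$ and $\lambda$ are positive constants, and $a\lesssim b$ means $a\le Cb$. They may depend on $\gamma,b,\beta,M,\ell,r$. Dependence on auxiliary parameters is shown by a subscript. In Sections \ref{sec:nec} and \ref{sec:profile} they may also depend on the solution.
\item A weight $W(v)>0$ is \emph{moderate} if $W(v)\le W(v_*)\max\{\jb v/\jb{v_*},\jb{v_*}/\jb v\}^N$ for some $N$ and all $v,v_*$. Constants depend on $W$ only through $N$. The weights $\Omega_\tau$, $\tau\ge0$, are moderate with a common $N$.
\end{itemize}
A moderate weight satisfies $W(v)\lesssim W(v_*)\jb{v-v_*}^N$ and $\jb v^{-N}\le W/W(0)\le\jb v^N$. Hence
\begin{equation}\label{Pw}
|W\P g|_2\lesssim W(0)|g|_*\lesssim|Wg|_2 .
\end{equation}
We use this freely, also after multiplying $W$ by powers of $\jb v$ or $\nu$.

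\subsection{Outline of the paper}
Section \ref{sec:pre} contains the estimates for $L$ and $\Gamma$. Section \ref{sec:basic} shows that bounded solutions tend to equilibrium and that small data generate such solutions. The two theorems are proved in Section \ref{sec:opt}. The appendix contains the counterexamples.

\section{Preliminaries}\label{sec:pre}

\subsection{Linear analysis}
We quote one estimate.

\begin{lemma}[\cite{Guo03,SG}]\label{lem:coer}
The operator $L$ is self-adjoint on $L^2_v$, and $\jb{Lg,g}\ge\lambda|\Pp g|_\nu^2$.
\end{lemma}

For upper bounds we write $v',u'=\frac{u+v}2\pm\frac{|v-u|}2\sigma$ with $\sigma\in\mathbb S^2$. The image of $2\cos\theta\rmd\omega$ is $\rmd\sigma$, so $B\rmd\omega$ may be replaced by $|v-u|^\gamma\rmd\sigma$. The measure $\rmd\sigma\rmd u\rmd v$ is invariant under $(v,u)\leftrightarrow(v',u')$ and under $v'\leftrightarrow u'$. For $a>0$ there is $\lambda_a>0$ such that
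\begin{equation}\label{sphere}
\int_{\mathbb S^2}e^{-a|u'|^2}\rmd\sigma\le\frac{C_a}{1+|u|^2+|v|^2}\exp\Big(-\frac{\lambda_a(u\cdot v)^2}{|u|^2+|v|^2}\Big).
\end{equation}
Indeed, with $p_\pm=|u\pm v|/2$, explicit integration gives the bound $C_a(1+p_+p_-)^{-1}e^{-a(p_+-p_-)^2}$. It remains to use $(p_+-p_-)^2+2p_+p_-=(|u|^2+|v|^2)/2$ and $p_+^2-p_-^2=u\cdot v$.

We have $|Kg|\lesssim\K|g|$ pointwise, where
\[
\K g=\iint|v-u|^\gamma\mu^{\frac14}(u)\big[\mu^{\frac14}(u')g(v')+\mu^{\frac14}(v)g(u)\big]\rmd\sigma\rmd u .
\]
The following bounds are of Grad's type; compare \cite{SG,DHWY}.

\begin{lemma}\label{lem:K}
The operator $\K$ has a symmetric kernel with
\begin{equation}\label{kpt}
0\le k(v,v_*)\lesssim|v-v_*|^{\frac{\gamma-3}2}e^{-\lambda|v-v_*|^2}.
\end{equation}
For moderate $W$ and $p=2,\infty$,
\begin{equation}\label{Kw}
|\nu^{-1}\jb v^2W\K g|_p\lesssim|Wg|_p .
\end{equation}
For all $\eta,R>0$,
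\begin{equation}\label{Kloc}
\K|g|(v)\le\eta|g|_\infty+C_{\eta,R}|g|_*\qquad\text{if }|v|\le R.
\end{equation}
\end{lemma}

\begin{proof}
Symmetry follows by exchanging primed and unprimed velocities. The second term of $\K$ clearly obeys \eqref{kpt}. In the first term put $v'=v+\zeta$, $u'=v+y$ and $u=v+y+\zeta$, with $y\perp\zeta$. Then $\rmd u\rmd\omega=2|\zeta|^{-2}\rmd y\rmd\zeta$ and $\cos\theta=|\zeta|/|v-u|$, so the kernel is at most
\[
C|\zeta|^{-1}e^{-|\zeta|^2/32}\int_{\zeta^\perp}(|\zeta|^2+|y|^2)^{\frac{\gamma-1}2}e^{-|v+y|^2/16}\rmd y .
\]
Now $|\zeta|^2+|y|^2\ge|\zeta||y|$ and $\frac{\gamma-1}2>-2$ give \eqref{kpt}. The right side of \eqref{kpt} is integrable. Splitting it into a part that is small in $L^1$ and a bounded part with compact support gives \eqref{Kloc}.

Since $|v-v'|=|u-u'|$, the Gaussians absorb any power of $\jb{v-v'}$. By \eqref{sphere}, for each $N$,
\[
\int k(v,v_*)\jb{v-v_*}^N\rmd v_*\le C_N\jb v^{-2}\int|v-u|^\gamma\mu^{\frac18}(u)\rmd u\le C_N\jb v^{\gamma-2}.
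\]
Symmetry and Schur's test yield \eqref{Kw}.
\end{proof}

\begin{lemma}\label{lem:inv}
The operator $L$ maps $\Z$ into $\Z$. For $\psi\in\Z$ there is a unique $\phi=L^{-1}\psi\in\Z$ with $\P\phi=0$ and $L\phi=\Pp\psi$.
\end{lemma}

\begin{proof}
Let $E_j=\exp(\frac18\min\{|v|^2,j\})$. Since $E_j(v)\le E_j(v')E_j(u')$ and $1\le E_j\lesssim\mu^{-1/4}$, we have $E_j|Kg|\lesssim\K(E_j|g|)$ uniformly in $j$. With \eqref{Kw} this proves the first claim.

The Lax--Milgram theorem in $\{|\phi|_\nu<\infty,\ \P\phi=0\}$ gives a unique solution, and it satisfies $\phi=\nu^{-1}(K\phi+\Pp\psi)$. Iterating \eqref{Kw}, we get $\jb v^k\phi\in L^2$ for all $k$. By \eqref{kpt} and Young's inequality, finitely many further iterations give $\jb v^k\phi\in L^\infty$ for all $k$. Finally, \eqref{Kw} gives
\[
\jb v^kE_j|\phi|\le C_k+C_k\jb v^{-2}|\jb v^kE_j\phi|_\infty
\]
with $C_k$ independent of $j$. For large $|v|$ the last term is absorbed, and for bounded $|v|$ we use $\phi\in L^\infty$. Letting $j\to\infty$ gives $\phi\in\Z$.
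\end{proof}

The formal adjoints of $\Phi_1$ and $\Phi_2$ therefore map $\N$ into $\Z$. This defines $\Phi_jg$ as a homogeneous polynomial of degree $j$ in $\xi$, whose coefficients are moments $\jb{g,\psi}$ with $\psi\in\Z$. Fix a finite family $(\psi_i)\subset\Z$ containing these functions and all $v^\alpha\mu^{1/2}$ with $|\alpha|\le3$, and set
\[
|g|_{\rm m}^2=\sum_i|\jb{g,\psi_i}|^2\lesssim|g|_*^2 .
\]
Comparing polynomials, we see that
\begin{equation}\label{null}
\text{if }e\in\N\text{ and }\Pp((v\cdot n)e)=0,\text{ then }e\text{ is a multiple of }\mu^{1/2}.
\end{equation}

The next two lemmas concern the equation at a fixed frequency,
\begin{equation}\label{lin}
\partial_tg+Tg+Lg=h .
\end{equation}
The first is a version of Kawashima's compensating function \cite{Kawashima}.

\begin{lemma}\label{lem:kaw}
There is a real quadratic form $\mathcal I_\xi$ with $|\mathcal I_\xi(g)|\lesssim|\xi|\jb\xi^{-2}|g|_*^2$ such that solutions of \eqref{lin} satisfy
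\[
\partial_t\mathcal I_\xi(g)+\lambda|\xi|^2\jb\xi^{-2}|\P g|_2^2\le C\big(|\Pp g|_*^2+|h|_{\rm m}^2\big).
\]
\end{lemma}

\begin{proof}
Let $\P_0$ be the projection onto $\mu^{1/2}$ and let $\mathsf X=\P(v\cdot n)\Pp+\kappa\P_0(v\cdot n)$. For $e\in\N$,
\[
\operatorname{Re}\jb{[\mathsf X,v\cdot n]e,e}=|\Pp(v\cdot n)e|_2^2+\kappa\big(\operatorname{Re}\jb{\P_0(v\cdot n)^2e,e}-|\P_0(v\cdot n)e|_2^2\big).
\]
The last bracket equals $1$ at $e=\mu^{1/2}$. By \eqref{null} the form is positive definite for small $\kappa>0$, uniformly in $n$ by rotation invariance. Put $\mathcal I_\xi(g)=-|\xi|\jb\xi^{-2}\operatorname{Re}\jb{\ii\mathsf Xg,g}$. Lemma \ref{lem:inv} gives $|Lg|_{\rm m}\lesssim|\Pp g|_*$, so
\[
\partial_t\mathcal I_\xi\le-\frac{|\xi|^2}{\jb\xi^2}\big(2\lambda|\P g|_2^2-C|g|_*|\Pp g|_*\big)+\frac{C|\xi|}{\jb\xi^2}|g|_*\big(|\Pp g|_*+|h|_{\rm m}\big).
\]
Young's inequality concludes the proof.
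\end{proof}

\begin{lemma}\label{lem:fluid}
Let $\sA=\Phi T\P$, acting on $\N$. If $g$ solves \eqref{lin} with $\P h=0$ and $|\xi|\le1$, then $V=\Phi g$ satisfies
\begin{equation}\label{Veq}
|V-\P g|_2\lesssim|\xi||\Pp g|_*,\qquad|\partial_tV+\sA V-\Phi h|_2\lesssim|\xi|^3|\Pp g|_*,\qquad|\Phi h|_2\lesssim|\xi||h|_{\rm m}.
\end{equation}
Moreover $\bD\ge\lambda$, and there is $\rho_0\in(0,1]$ such that, for $|\xi|\le\rho_0$ and $t\ge0$,
\begin{equation}\label{expA}
|e^{-t\sA}|\lesssim e^{-\lambda|\xi|^2t},\qquad|e^{t\sA}|\lesssim e^{C|\xi|^2t},\qquad|e^{-t\sA}-\sS|\lesssim|\xi|e^{-\lambda|\xi|^2t}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi_1\P=\Phi_2\P=0$, the first and third bounds in \eqref{Veq} are clear. Next, $\Phi_1L=-\P T\Pp$ and $\Phi_2L=\P T\Phi_1-\Phi_1T\Pp$. Hence
\begin{align*}
\Phi(T+L)&=\P T\P+\Phi_1T\P+\P T\Phi_1+\Phi_2T,\\
\Phi(T+L)-\sA\Phi&=\Phi_2T\Pp-(\Phi_1+\Phi_2)T\Phi_1-\Phi T\Phi_2 .
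\end{align*}
The last operator is of order $|\xi|^3$ and vanishes on $\N$. This proves \eqref{Veq}.

The function $\mu^{1/2}$ is not an eigenvector of $\sE$. By \eqref{null}, $\sD$ is therefore positive definite on each eigenspace of $\sE$, so $\bD\ge\lambda$. We have $\sA=\ii|\xi|\sE+|\xi|^2\sD+O(|\xi|^3)$. The operator $\mathsf J=\sum_{c\ne c'}\ii(c-c')^{-1}\Pi_c\sD\Pi_{c'}$ satisfies $\ii[\sE,\mathsf J]=\bD-\sD$. Thus
\[
(\mathbf I+|\xi|\mathsf J)^{-1}\sA(\mathbf I+|\xi|\mathsf J)=\ii|\xi|\sE+|\xi|^2\bD+O(|\xi|^3).
\]
As $\ii\sE$ is skew-adjoint, an energy estimate gives the first two bounds in \eqref{expA}. Duhamel's formula gives the third.
\end{proof}

\subsection{Nonlinear analysis}
In the gain term of $\Gamma(g,g)$ we bound the factor with the smaller velocity by $|g|_\infty$. This gives
\begin{equation}\label{Gpt}
|\Gamma(g,g)|\lesssim|g|_\infty(\nu|g|+\mathcal G|g|),\qquad\mathcal Gg=\iint|v-u|^\gamma\mu^{\frac12}(u)\mathbf 1_{|u'|\le|v'|}\,g(v')\rmd\sigma\rmd u .
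\end{equation}

\begin{lemma}\label{lem:Gamma}
For moderate $W$, $p=2,\infty$ and $\psi\in\Z$,
\begin{gather}
|\nu^{-1}W\mathcal Gg|_p\lesssim|Wg|_p,\qquad|\nu^{-1}W\Gamma(g,g)|_p\lesssim|g|_\infty|Wg|_p,\label{G1}\\
|\nu^{-\frac12}W\Gamma(g,g)|_2\lesssim|g|_\infty|W\Pp g|_\nu+W(0)|g|_*^2,\label{G2}\\
|\jb{\Gamma(g,h),\psi}|\le C_\psi|g|_*|h|_* .\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
If $|u'|\le|v'|$, then $|v|^2/2\le|v'|^2\le|v|^2+|u|^2$, so $W(v)\lesssim\jb u^NW(v')$. This settles the case $p=\infty$. For $p=2$ we use the Cauchy--Schwarz inequality, the bound $\nu^{-1}(v)\lesssim\jb{v-u}^{-\gamma}\jb u^{-\gamma}$, and the exchange of primed and unprimed velocities:
\[
|\nu^{-1}W\mathcal Gg|_2^2\lesssim\iiint(1+|v-u|^\gamma)\mu^{\frac14}(u)\mathbf 1_{|u'|\le|v'|}|Wg|^2(v')\rmd\sigma\rmd u\rmd v=\int|Wg|^2J\rmd v .
\]
Here, by \eqref{sphere},
\[
J(v)=\int_{|u|\le|v|}(1+|v-u|^\gamma)\int\mu^{\frac14}(u')\rmd\sigma\rmd u\lesssim1+\jb v^{-2}\int_{|u|\le|v|}e^{-\lambda(u\cdot v)^2/|v|^2}\rmd u\lesssim1 .
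\]
Together with \eqref{Gpt}, this proves \eqref{G1}.

For $e\in\N$ we have $|e|\lesssim|e|_2\mu^{1/4}$, so $|\Gamma(e,h)|+|\Gamma(h,e)|\lesssim|e|_2(\nu|h|+\K|h|)$. Expanding $g=\P g+\Pp g$ and using \eqref{Kw} and \eqref{G1} gives \eqref{G2}.

Finally, $\mu^{1/2}(u)|\psi(v)|\le C_\psi\mu^{1/4}(u)\mu^{1/4}(v)\jb{v-u}^{-4}$, and the right side is unchanged by collisions. Both the gain and the loss part of $\jb{\Gamma(g,h),\psi}$ are thus bounded by
\[
C_\psi\iint|v-u|^\gamma\jb{v-u}^{-4}|\mu^{\frac14}g|(u)\,|\mu^{\frac14}h|(v)\rmd u\rmd v .
\]
Young's inequality gives \eqref{G3}.
\end{proof}

\section{Basic time decay and global existence}\label{sec:basic}

\subsection{Basic time decay}
Let $f$ be a bounded solution. We abbreviate $\Gamma=\Gamma(f,f)$ and set
\[
q=(\partial_t+v\cdot\nabla_x)f=-Lf+\Gamma,\qquad U(t,x)=|f(t,x,\cdot)|_*\le C .
\]

\begin{lemma}\label{lem:entropy}
For moderate $W$,
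\begin{equation}\label{growth}
\|Wf(t)\|\le e^{Ct}\|Wf_0\| .
\end{equation}
Moreover,
\begin{equation}\label{entropy}
\sup_{t\ge0}\|f(t)\|_*^2+\int_0^\infty\|q\|_*^2\rmd t\lesssim\|f_0\|^2 .
\end{equation}
The same holds on any time interval $[0,t_1]$ on which \eqref{bdd} holds.
\end{lemma}

\begin{proof}
By \eqref{Gpt}, $|Kf+\Gamma|\le C(\nu+\K+\mathcal G)|f|$. This positive linear operator is bounded on $L^\infty$ and on $W^{-1}L^2$. We insert this bound in \eqref{mild} and iterate. The remainder after $j$ steps is $O((Ct)^j/j!)$ in $L^\infty$, and summing the series gives \eqref{growth}. In particular $f$ and $q$ are bounded in $L^2_{x,v}$ on bounded time intervals.

We next justify the $H$-theorem. For $\varepsilon\ge0$ let
\[
H_\varepsilon(F)=(F+\varepsilon\mu)\log\frac{F+\varepsilon\mu}{(1+\varepsilon)\mu}-F+\mu .
\]
For $\varepsilon>0$ we have $|H_\varepsilon'(F)Q(F,F)|\le C_\varepsilon|f||q|$, so the chain rule along characteristics may be integrated over $(0,t)\times\R^6$. As $\varepsilon\downarrow0$, $H_\varepsilon$ increases to $H_0$, while $H_\varepsilon'$ keeps its sign and increases in modulus to $|\log(F/\mu)|$. Where $F\ge\mu/2$, the positive part of $Q(F,F)\log(F/\mu)$ is at most $2|f||q|$. Elsewhere it is at most $CF|\log(F/\mu)|\lesssim\mu\le4f^2$. Hence we may pass to the limit by monotone convergence, and $Q(F,F)\log(F/\mu)$ is integrable. Its loss part is integrable in $v$, hence so is its gain part for almost all $(t,x)$, and Boltzmann's symmetrization is legitimate. Since $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$, we obtain
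\[
\iint H_0(F(t))+\int_0^t\!\iint\mathcal D\le\iint H_0(F_0),\qquad\mathcal D=\int B\Big(\sqrt{F(u')F(v')}-\sqrt{F(u)F(v)}\Big)^2\rmd u\rmd\omega .
\]
Now $(\sqrt F-\sqrt\mu)^2\le H_0(F)\le f^2$. The bound $F\lesssim\mu^{1/2}$ gives $\mu^{1/2}f^2\lesssim(\sqrt F-\sqrt\mu)^2$. With the Cauchy--Schwarz inequality it also gives $Q(F,F)^2\lesssim\mu^{1/2}\mathcal D$, that is, $\mu^{1/2}q^2\lesssim\mathcal D$. This proves \eqref{entropy}.
\end{proof}

The next lemma is our substitute for smallness.

\begin{lemma}\label{lem:relax}
Let $\epsilon(t)=\|f(t)\|_\infty+\|U(t)\|_{L^3}$. For every $\eta>0$ there is a function $\vartheta\ge0$ such that
\begin{equation}\label{negl}
\epsilon(t)\le\eta+\vartheta(t),\qquad\lim_{t\to\infty}\vartheta(t)=0,\qquad\int_0^\infty\vartheta^2\rmd t\le C_\eta .
\end{equation}
In particular $\epsilon(t)\to0$.
\end{lemma}

\begin{proof}
Call a function of time \emph{negligible} if it has the property claimed for $\epsilon$. By \eqref{entropy}, $\|U\|_{L^3}\lesssim\|f\|_\infty^{1/3}\le\eta+C_\eta\|f\|_\infty$. So it suffices to show that $\|f\|_\infty$ is negligible.

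Given $\eta$, \eqref{bdd} provides $R$ such that $|f|\le\eta$ for $|v|>R$. For $|v|\le R$ we have $\mu(u)\le C_R\mu(u')$, and hence $|Kf+\Gamma|\le C_R\K|f|$. By \eqref{Kloc}, this is at most $\nu(\eta+C_\eta U)$. We use this in $\nu f=Kf+\Gamma-q$ and in \eqref{mild}, and find for all $v$
\begin{gather}
|f|\le\eta+C_\eta(U+|q|),\label{pt1}\\
|f(t,x,v)|\le\eta+Me^{-\lambda_\eta t}+C_\eta\int_0^te^{-\lambda_\eta s}U(t-s,x-sv)\rmd s .\label{pt2}
\end{gather}
Dispersion enters through the identity
\begin{equation}\label{disp}
\Big(\int|\varphi(x\pm sv)|^2\rmd v\Big)^{1/2}=s^{-\frac32}\|\varphi\|_{L^2}.
\end{equation}

\emph{Step 1.} We have $f(t,x,v)=f(t+s,x+sv,v)-\int_0^sq(t+s',x+s'v,v)\rmd s'$. Apply \eqref{pt1} to the first term and average over $s\in[S,S+1]$:
\[
|f(t,x,v)|\le\eta+C_\eta\int_S^{S+1}U(t+s,x+sv)\rmd s+C_\eta\int_0^{S+1}|q(t+s,x+sv,v)|\rmd s .
\]
Take the norm $|\cdot|_*$. By \eqref{disp} and \eqref{entropy}, the second term contributes at most $C_\eta S^{-3/2}$. By Minkowski's inequality and \eqref{entropy}, the third contributes a function of norm at most $C_\eta(S+1)$ in $L^2(\R_+\times\R^3)$. Choosing first $\eta$ and then $S$, we find for every $\delta>0$ a function $\mathcal E_\delta\ge0$ with
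\begin{equation}\label{Usplit}
U\le\delta+\mathcal E_\delta,\qquad\|\mathcal E_\delta\|_{L^2(\R_+\times\R^3)}\le C_\delta .
\end{equation}

\emph{Step 2.} In \eqref{pt2} use $U\le C$ for $s\le\delta$ and \eqref{Usplit} for $s>\delta$. Taking $|\cdot|_*$ and using \eqref{disp},
\[
\|U(t)\|_{L^\infty}\le C\eta+C_\eta\delta+Ce^{-\lambda_\eta t}+C_\eta\delta^{-\frac32}\int_0^te^{-\lambda_\eta s}\|\mathcal E_\delta(t-s)\|_{L^2}\rmd s .
\]
The last integral is the convolution of an $L^1\cap L^2$ function with an $L^2$ function. It is therefore square integrable and tends to zero. Choosing $\eta$ and then $\delta$ shows that $\|U\|_{L^\infty}$ is negligible. By \eqref{pt2}, so is $\|f\|_\infty$.
\end{proof}

\subsection{Global existence}
The following is a variant of the existence results in \cite{Guo10,DHWY}. We include the proof because our weight is weaker.

\begin{proposition}\label{prop:small}
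Let $\beta>0$. If $F_0\ge0$ and $\varepsilon_0=\|f_0\|+\|\jb v^\beta f_0\|_\infty$ is sufficiently small, then \eqref{eq} has a unique bounded solution, and \eqref{bdd} holds with $M=C\varepsilon_0$.
\end{proposition}

\begin{proof}
Since $\jb v\le\jb{u'}\jb{v'}$, the operators $L$ and $\Gamma$ are bounded on $\jb v^{-\beta}L^\infty$, and likewise on $L^\infty$. This gives uniqueness. It also shows that Picard iteration for
\[
(\partial_t+v\cdot\nabla_x+\Lambda)F=Q(F,F)+\Lambda F
\]
converges on a time interval depending only on $\|\jb v^\beta f_0\|_\infty$. The iteration preserves $F\ge0$ if $\Lambda$ is large.

Let $Z=\sup_{t\le t_1}\|\jb v^\beta f(t)\|_\infty\le1$. By \eqref{Kw} for large $v$ and \eqref{Kloc} for bounded $v$, we have $\jb v^\beta|Kf|\le\nu(\eta Z+C_\eta U)$. Together with \eqref{G1}, this gives, for $t\le t_1$,
\begin{equation}\label{smallpt}
\jb v^\beta|f|\le\varepsilon_0+\eta Z+CZ^2+C_\eta\int_0^t\nu e^{-\nu s}U(t-s,x-sv)\rmd s .
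\end{equation}
Take $|\cdot|_*$, split the integral at $s=\delta$, and use \eqref{disp} and \eqref{entropy}:
\[
U\le C(\varepsilon_0+\eta Z+Z^2)+C_\eta(\delta Z+\delta^{-\frac12}\varepsilon_0).
\]
Thus $U\le\eta'Z+C_{\eta'}\varepsilon_0+CZ^2$ for every $\eta'>0$. Inserting this in \eqref{smallpt} with $\eta=1/4$ and small $\eta'$ gives $Z\le C(\varepsilon_0+Z^2)$. The usual continuation argument finishes the proof.
\end{proof}

\section{Optimal time decay rate for the microscopic part}\label{sec:opt}

\subsection{The weighted linear estimate}
Recall $\Omega_\tau$ from \eqref{Omega}. Summing over the sets $\mathbb V_j$ gives, for $0<r<3$,
\begin{equation}\label{tail}
\|\Omega_\tau f_0\|^2\lesssim[f_0]_{\ell+r}^2\sum_{j\ge0}2^{2j\gamma r}(1+\tau2^{j\gamma})^{-6}\lesssim[f_0]^2_{\ell+r}(1+\tau)^{-2r}.
\end{equation}

\begin{lemma}\label{lem:weighted}
Let $t,\tau\ge0$, $0<\rho\le1$ and $w_\ell g\in C([0,t];L^2_v)$. Assume one of the following:
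\begin{enumerate}
\item[(a)] $|\xi|\le1$, $\P g=0$ and $\partial_sg+\Pp Tg+Lg=h$;
\item[(b)] $|\xi|\ge\rho$ and $\partial_sg+Tg+Lg=h$.
\end{enumerate}
Then
\[
|\Omega_\tau g(t)|_2^2+\int_0^t|\Omega_{\tau+t-s}g|_\nu^2\rmd s\le C|\Omega_{\tau+t}g(0)|_2^2+C\int_0^t|\nu^{-\frac12}\Omega_{\tau+t-s}h|_2^2\rmd s .
\]
The constant is independent of $t,\tau,\xi$. It depends on $\rho$ only in case \textup{(b)}.
\end{lemma}

\begin{proof}
We flatten the weight on a large ball. For $R\ge1$ and $0<\delta\le1$, let
\[
W(s,v)=\jb v_R^{-\gamma\ell}\big(1+\delta(\tau+t-s)\jb v_R^\gamma\big)^{-3},\qquad\jb v_R=\max\{1,\jb v/R\}.
\]
This weight is moderate uniformly in all parameters, and it equals $W_0=W(s,0)$ for $\jb v\le R$. It satisfies $|\partial_sW|\le C\delta R^3\nu W$. It is comparable to $\Omega_{\tau+t-s}$, with constants depending on $R$ and $\delta$. Put $\phi=Wg$ and
\[
\tilde h=Wh+W^{-1}(\partial_sW)\phi+(WKW^{-1}-K)\phi .
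\]
The kernel of $WKW^{-1}-K$ vanishes unless $\jb v^2+\jb{v_*}^2\ge R^2$. Hence \eqref{Kw} gives
\begin{equation}\label{htilde}
|\nu^{-\frac12}\tilde h|_2\le|\nu^{-\frac12}Wh|_2+C(\delta R^3+R^{-2})|\phi|_\nu .
\end{equation}

In case (b), $\partial_s\phi+T\phi+L\phi=\tilde h$. We add a small multiple $\kappa\mathcal I_\xi(\phi)$ to $|\phi|_2^2$, so that the sum is comparable to $|\phi|_2^2$. Lemmas \ref{lem:coer} and \ref{lem:kaw} give
\[
\partial_s\big(|\phi|_2^2+\kappa\mathcal I_\xi(\phi)\big)+\lambda\rho^2|\phi|_\nu^2\le C_\rho|\nu^{-\frac12}\tilde h|_2^2 .
\]

In case (a), $\partial_s\phi+T\phi+L\phi=\tilde h+W\P Tg$. Since $\P g=0$ and $W=W_0$ for $\jb v\le R$,
\begin{gather*}
|\P\phi|_2=\big|\P\big((1-\tfrac{W_0}W)\phi\big)\big|_2\lesssim R^{-2}|\phi|_\nu,\\
|\jb{W\P Tg,\phi}|=\big|\big\langle\P T(\tfrac{W_0}W\phi),(\tfrac W{W_0}-\tfrac{W_0}W)\phi\big\rangle\big|\lesssim R^{-2}|\phi|_\nu^2 .
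\end{gather*}
For large $R$, Lemma \ref{lem:coer} then gives $\partial_s|\phi|_2^2+\lambda|\phi|_\nu^2\le C|\nu^{-1/2}\tilde h|_2^2$.

In both cases we choose $R$ large and then $\delta$ small, absorb the last term of \eqref{htilde}, and integrate in $s$.
\end{proof}

\subsection{Sufficiency in Theorem \ref{thm2}}\label{sec:suf}
For $0<\rho\le1$ write
\[
f=y+z,\qquad\hat y=\mathbf 1_{|\xi|\le\rho}\P\hat f .
\]
Thus $\hat z=\Pp\hat f$ for $|\xi|\le\rho$, $\hat z=\hat f$ for $|\xi|>\rho$, and $\Pp f=\Pp z$. Since $U\le|y|_*+|z|_*$, the H\"older and Sobolev inequalities and \eqref{entropy} give, uniformly in $\rho$,
\begin{equation}\label{U2}
\|U^2\|_{L^2}\lesssim\epsilon(t)\big(\|\nabla_xy\|+\|z\|_*\big),\qquad d(t):=\|U^2\|_{L^{3/2}}+\|\Pp f\|_*\lesssim\|\nabla_xy\|+\|z\|_* .
\end{equation}
Note that $d$ does not depend on $\rho$. From \eqref{G2} and \eqref{Pw} we deduce
\begin{equation}\label{Gz}
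\|\nu^{-\frac12}\Omega_\tau\Gamma\|\lesssim\epsilon(t)\big(\|\Omega_\tau z\|_\nu+(1+\tau)^{-3}\|\nabla_xy\|\big).
\end{equation}
By \eqref{G3} and the Hausdorff--Young inequality,
\begin{equation}\label{HY}
\big\||\hat\Gamma|_{\rm m}\big\|_{L^{p'}_\xi}\lesssim\|U^2\|_{L^p},\qquad1\le p\le2 .
\end{equation}

Assume now $A=[f_0]_{\ell+r}+\{f_0\}_r<\infty$, let $\rho\le\rho_0$, and define
\[
X(t)=\sup_{s\le t}\sup_{\tau\ge0}(1+s+\tau)^{2r}\|\Omega_\tau z(s)\|^2,\qquad Y(t)=\sup_{s\le t}(1+s)^{2r}\|\nabla_xy(s)\|^2 .
\]
Both are finite by \eqref{growth} and \eqref{tail}.

\emph{Step 1. The damped part.} The microscopic equation is
\begin{equation}\label{micro}
(\partial_t+\Pp T+L)\Pp\hat f=-\Pp T\P\hat f+\hat\Gamma .
\end{equation}
We apply Lemma \ref{lem:weighted}(a) to \eqref{micro} for $|\xi|\le\rho$, and Lemma \ref{lem:weighted}(b) to $\hat f$ for $|\xi|>\rho$. Then we integrate in $\xi$ and use \eqref{Gz}. The nonlinear term carries the factor $C_\rho\epsilon^2\le2C_\rho(\eta^2+\vartheta^2)$. Choosing $\eta=\eta(\rho)$ small in \eqref{negl}, we obtain
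\begin{equation}\label{damped}
\begin{split}
\|\Omega_\tau z(t)\|^2+\frac12\int_0^t\|\Omega_{\tau+t-s}z\|_\nu^2\rmd s\le{}&C_\rho\|\Omega_{\tau+t}f_0\|^2+C_\rho\int_0^t\vartheta^2\|\Omega_{\tau+t-s}z\|^2\rmd s\\
&+\int_0^t(C+C_\rho\vartheta^2)\frac{\|\nabla_xy\|^2}{(1+\tau+t-s)^6}\rmd s .
\end{split}
\end{equation}
Multiply by $(1+t+\tau)^{2r}\le(1+\tau+t-s)^{2r}(1+s)^{2r}$. Since $6-2r>1$,
\begin{equation}\label{Xineq}
X(t)\le C_\rho A^2+C_1Y(t)+C_\rho\int_0^t\vartheta^2(X+Y)\rmd s ,
\end{equation}
where $C_1$ does not depend on $\rho$.

\emph{Step 2. The fluid part.} Let $V=\Phi\hat f$ and $V_0=\Phi\hat f_0$. Summing over dyadic shells in $\xi$ and using \eqref{expA}, we get
\begin{equation}\label{linV}
\||\xi|^ke^{-t\sA}V_0\|_{B_\rho}\lesssim\{f_0\}_r(1+t)^{-r+\frac{1-k}2}
\end{equation}
for $k=1$, and also for $k=0$ if $r>1/2$. Put $I_k(t)=\||\xi|^k(V(t)-e^{-t\sA}V_0)\|_{B_\rho}$. We estimate $I_k$ by Duhamel's formula, \eqref{Veq}, \eqref{HY} and
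\[
\big\||\xi|^je^{-\lambda|\xi|^2\tau}\big\|_{L^p(|\xi|\le\rho)}\lesssim(\rho^{-2}+\tau)^{-\frac j2-\frac3{2p}} .
\]
Placing $|\hat\Gamma|_{\rm m}$ in $L^3_\xi$ and $|\Pp\hat f|_*$ in $L^2_\xi$ gives
\begin{equation}\label{I1}
I_k(t)\lesssim\int_0^t(\rho^{-2}+t-s)^{-\frac34-\frac k2}d(s)\rmd s,\qquad k=0,1 .
\end{equation}
Placing $|\hat\Gamma|_{\rm m}$ in $L^\infty_\xi$ when $s\le t/2$ gives instead
\begin{equation}\label{I2}
I_1(t)\lesssim\int_0^{t/2}\Big(\frac{\|f(s)\|_*^2}{(1+t)^{7/4}}+\frac{d(s)}{(\rho^{-2}+t)^{2}}\Big)\rmd s+\int_{t/2}^t(\rho^{-2}+t-s)^{-\frac54}d(s)\rmd s .
\end{equation}
Let $d_r(t)=\sup_{s\le t}(1+s)^rd(s)$, so that $d_r^2\lesssim X+Y$ by \eqref{U2}. By \eqref{Veq} and \eqref{linV},
\begin{equation}\label{grady}
(1+t)^r\|\nabla_xy(t)\|\lesssim A+(1+t)^rI_1(t)+\rho^2d_r(t).
\end{equation}

\emph{Step 3. The case $r<5/4$.} Choose $\kappa>0$ with $\frac54-\kappa>\max\{1,r\}$. Since $(\rho^{-2}+\tau)^{-5/4}\le\rho^{2\kappa}(1+\tau)^{-5/4+\kappa}$, \eqref{I1} gives $(1+t)^rI_1\lesssim\rho^{2\kappa}d_r$. Thus
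\[
Y\le CA^2+C\rho^{4\kappa}(X+Y),
\]
with $C$ independent of $\rho$. Fix $\rho$ so small that $(1+C_1)C\rho^{4\kappa}\le\frac12$. Then \eqref{Xineq} becomes $X+Y\lesssim A^2+\int_0^t\vartheta^2(X+Y)\rmd s$. Gronwall's lemma and \eqref{negl} give $X+Y\lesssim A^2$.

\emph{Step 4. The case $5/4\le r\le7/4$.} The quantity $[f_0]_{\ell+r}+\{f_0\}_r$ increases with $r$. So Step 3 applies with the exponent $9/8$ and gives $d+\|z\|_*\lesssim A(1+t)^{-9/8}$. Then \eqref{Veq}, \eqref{linV} and \eqref{I1} with $k=0$ bound $\|y\|$, and we obtain
\begin{equation}\label{L2t}
\|f(t)\|_*\lesssim A(1+t)^{-\frac58},\qquad\int_0^\infty\|f\|_*^2\rmd t\lesssim A^2 .
\end{equation}
Now let $\rho\le\rho_0$ be arbitrary again. Since $(\rho^{-2}+t)^{-2}\le\rho^{1/2}(1+t)^{-7/4}$, \eqref{I2} yields
\begin{equation}\label{I3}
I_1(t)\lesssim A^2(1+t)^{-\frac74}+\rho^{\frac12}d_r(t)(1+t)^{-r}.
\end{equation}
Hence $Y\le C(A+A^2)^2+C\rho(X+Y)$. As in Step 3, a small fixed $\rho$ gives $X+Y\lesssim(A+A^2)^2$.

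Since $\|w_\ell\Pp f\|\lesssim\|\Omega_0z\|$, this proves sufficiency and the stated bound in both cases.

\subsection{Necessity in Theorem \ref{thm2}}\label{sec:nec}
The next two lemmas complete the proof of Theorem \ref{thm2}.

\begin{lemma}
Let $0<r<3$. If $\|w_\ell\Pp f(t)\|\lesssim(1+t)^{-r}$ for $t\ge0$, then $[f_0]_{\ell+r}<\infty$.
\end{lemma}

\begin{proof}
For $\tau>0$ let $\chi_\tau$ be the indicator function of $\{\tau\jb v^\gamma\le1\}$, and let $a(\tau)=\sup_{s\ge0}\|\chi_\tau w_\ell f(s)\|$. The hypothesis and \eqref{entropy} show that $a$ is bounded.

Let $\tau\ge1$. On the support of $\chi_\tau$ we have $\nu\tau\lesssim1$, $w_\ell\le8\Omega_\tau$ and $\jb v^{-2}\le\tau^{-2/3}$. We solve \eqref{eq} backwards along characteristics from time $s+\tau$ to time $s$. By \eqref{Kw} and \eqref{G1},
\[
\|\chi_\tau w_\ell f(s)\|\lesssim\|\chi_\tau w_\ell f(s+\tau)\|+\frac1\tau\int_s^{s+\tau}\big(\tau^{-\frac23}+\epsilon(s')\big)\|\Omega_\tau f(s')\|\rmd s' .
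\]
The first term on the right is $O(\tau^{-r})$, by the hypothesis and the Gaussian decay of $\P f$. By \eqref{negl}, the mean of $\epsilon$ over $[s,s+\tau]$ tends to zero as $\tau\to\infty$, uniformly in $s$. Also $\Omega_\tau\lesssim\sum_{j\ge0}8^{-j}\chi_{2^{-j}\tau}w_\ell$. Since $r<3$, for all large $\tau$ we obtain
\[
\tau^ra(\tau)\le C+\tfrac12\sup_{0<\tau'\le\tau}(\tau')^ra(\tau').
\]
Thus $\tau^ra(\tau)$ is bounded. Taking $\tau=2^{-j\gamma}$ bounds the norm of $w_{\ell+r}f_0$ on $\R^3\times\mathbb V_j$.
\end{proof}

\begin{lemma}\label{lem:neclow}
Suppose that $\|\Pp f(t)\|_*\lesssim(1+t)^{-r}$. If $r>1/2$, then
\begin{equation}\label{Vdecay}
\|\Phi\hat f(t)\|_{B_1}\lesssim(1+t)^{\frac12-r}.
\end{equation}
If $0<r\le7/4$, then $\{f_0\}_r<\infty$.
\end{lemma}

\begin{proof}
For $r\le1/2$ we have $\{f_0\}_r\lesssim\|f_0\|$. Let $r>1/2$, and set
\[
\mathcal M(t)=\int\frac{|\xi|^2}{\jb\xi^2}|\P\hat f|_2^2\rmd\xi,\qquad\mathcal H(t)=\int\frac{|\P\hat f|_2^2}{\jb\xi}\rmd\xi,\qquad\mathcal J(t)=\int_t^\infty\mathcal M\rmd s .
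\]
By \eqref{HY} and \eqref{U2} with $\rho=1$,
\begin{equation}\label{Gm}
\int|\hat\Gamma|_{\rm m}^2\rmd\xi\lesssim\epsilon(t)^2\big(\mathcal M+\|\Pp f\|_*^2\big).
\end{equation}
We integrate Lemma \ref{lem:kaw} in $\xi$ and $t$. Since $\epsilon(t)\to0$ and $\|f\|_*$ is bounded, this gives $\mathcal J(0)<\infty$. Consequently, for almost every $\xi$, the function $|\hat f(\cdot,\xi)|_*$ is square integrable, and so it tends to zero along a sequence of times going to infinity.

For such $\xi$ we may therefore integrate over $(t,\infty)$ both Lemma \ref{lem:kaw} and the inequality
\[
-\partial_t|\P\hat f|_2^2=2\operatorname{Re}\jb{T\Pp\hat f,\P\hat f}\le C|\xi||\P\hat f|_2|\Pp\hat f|_* .
\]
Integrating next in $\xi$ and using \eqref{Gm}, we find for large $t$
\[
\mathcal J(t)\lesssim\mathcal H(t)+t^{1-2r},\qquad\mathcal H(t)\lesssim\mathcal J(t)^{\frac12}t^{\frac12-r}.
\]
Hence $\mathcal H(t)\lesssim(1+t)^{1-2r}$, and \eqref{Vdecay} follows. Since $\|\P f\|^2\lesssim\mathcal H+\mathcal M$, we also get
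\[
\int_0^t\|f\|_*^2\rmd s\lesssim1+\int_0^t(1+s)^{1-2r}\rmd s .
\]

For $|\xi|\le t^{-1/2}\le\rho_0$ we solve the equation for $V=\Phi\hat f$ backwards:
\begin{equation}\label{back}
V_0=e^{t\sA}V(t)-\int_0^te^{s\sA}\big(\Phi\hat\Gamma+O(|\xi|^3|\Pp\hat f|_*)\big)\rmd s .
\end{equation}
The exponentials are bounded by \eqref{expA}. By \eqref{HY} with $p=1$,
\[
\|V_0\|_{B_{1/\sqrt t}}\lesssim t^{\frac12-r}+t^{-\frac54}\int_0^t(1+s)^{1-2r}\rmd s+t^{-\frac32}\int_0^t(1+s)^{-r}\rmd s .
\]
For $\frac12<r\le\frac74$ the right side is $O(t^{1/2-r})$. This means that $\{f_0\}_r<\infty$.
\end{proof}

\subsection{The asymptotic profile}\label{sec:profile}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1. The data.} The function $\P\hat f_0$ is continuous, is bounded by $CN_0$, and equals $\mm$ at $\xi=0$. For $\psi\in\Z$, the Cauchy--Schwarz inequality gives
\[
|\jb{f_0,\psi}|\le C_\psi|F_0-\mu|_1^{1/2}|f_0|_2^{1/2}.
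\]
So this moment lies in $L^{4/3}_x$, and its Fourier transform lies in $L^4_\xi$. Therefore $\|(\Phi-\P)\hat f_0\|_{B_\rho}\lesssim\rho^{7/4}(N_0+\|f_0\|)$, with a constant depending only on the kernel. It follows that
\begin{equation}\label{V0}
\{f_0\}_{5/4}\lesssim N_0+\|f_0\|,\qquad\|V_0-\mm\|_{B_\rho}=o(\rho^{\frac32})\quad\text{as }\rho\to0 .
\end{equation}
Theorem \ref{thm2} now gives the equivalence and \eqref{main1}.

Assume from now on that $[f_0]_{\ell+5/4}<\infty$. Let $\rho_1$ be the radius fixed in Section \ref{sec:suf} for $r=5/4$, and let $y,z$ correspond to $\rho_1$. By \eqref{damped} and the bound on $X+Y$,
\begin{equation}\label{known}
d(t)^2+\|\nabla_xy(t)\|^2+\|z(t)\|_*^2+\int_0^t\|\Omega_{t-s}z\|_\nu^2\rmd s\lesssim(1+t)^{-\frac52}.
\end{equation}
Below, $\rho\le\rho_1$ is arbitrary and $C$ does not depend on it.

\emph{Step 2. The fluid part.} Write
\[
\P\hat f-\sS\mm=(\P\hat f-V)+(V-e^{-t\sA}V_0)+e^{-t\sA}(V_0-\mm)+(e^{-t\sA}-\sS)\mm .
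\]
We use \eqref{Veq}, \eqref{I3}, \eqref{V0} and \eqref{expA} for the four terms respectively, and obtain
\begin{equation}\label{fluidprof}
\limsup_{t\to\infty}t^{\frac54}\||\xi|(\P\hat f-\sS\mm)\|_{B_\rho}\le C\rho^{\frac12}.
\end{equation}

\emph{Step 3. Sources of lower order.} We claim that
\begin{equation}\label{sources}
\int_0^t\Big(\|\nu^{-\frac12}\Omega_{t-s}\Gamma\|^2+\|\jb v^{-2}\Omega_{t-s}f^\flat\|_\nu^2\Big)\rmd s=o(t^{-\frac52}).
\end{equation}
Applying \eqref{tail} to $\nu^{1/2}f_0$ with $r=7/4$ gives $\|\Omega_tf_0\|_\nu^2\lesssim t^{-7/2}$. Moreover $\Omega_{t-s}\le(1+s\jb v^\gamma)^3\Omega_t$. The integral of the second term is therefore at most $C\|\jb v^{-2}\Omega_tf_0\|^2\lesssim t^{-7/2}$.

For the first term fix $t_0$. By \eqref{G1} and \eqref{growth}, the integral over $[0,t_0]$ is at most $C_{t_0}\|\Omega_tf_0\|_\nu^2$. By \eqref{Gz} and \eqref{known}, the integral over $[t_0,t]$ is at most $Ct^{-5/2}\sup_{s\ge t_0}\epsilon(s)^2$. Since $\epsilon(s)\to0$, the claim follows.

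\emph{Step 4. The microscopic part.} Define
\[
g=\Pp\hat f+L^{-1}T\P\hat f-\Pp\hat f^\flat\quad\text{for }|\xi|\le\rho,\qquad g=\hat f-\hat f^\flat\quad\text{for }|\xi|>\rho .
\]
We have $(\partial_t+T+L)\hat f^\flat=-K\hat f^\flat$. For $|\xi|>\rho$ it follows that $(\partial_t+T+L)g=\hat\Gamma+K\hat f^\flat$, with $g(0)=0$. For $|\xi|\le\rho$, \eqref{micro} and $\partial_t\P\hat f=-\P T\hat f$ give
\[
(\partial_t+\Pp T+L)g=\hat\Gamma+\Pp(K+T\P)\hat f^\flat+\big(\Pp TL^{-1}T\P-L^{-1}T\P T\big)\hat f ,
\]
with $g(0)=L^{-1}T\P\hat f_0$.

We apply Lemma \ref{lem:weighted} with $\tau=0$ and integrate in $\xi$. The initial term is $O(t^{-6})$ by Lemma \ref{lem:inv}. The terms with $\hat\Gamma$ and $\hat f^\flat$ contribute $o(t^{-5/2})$, by \eqref{Kw}, \eqref{Pw} and \eqref{sources}. The last source takes values in a fixed finite dimensional subspace of $\Z$ and has size $O(|\xi|^2|\hat f|_*)$. By \eqref{known} it contributes at most
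\[
C\rho^2\int_0^t(1+t-s)^{-6}(1+s)^{-\frac52}\rmd s\le C\rho^2t^{-\frac52}.
\]
Thus $\limsup t^{5/4}\|w_\ell g\|_{L^2_{\xi,v}}\le C\rho$.

For $|\xi|\le\rho$ we have $\Pp\hat f-\hat\Psi-\Pp\hat f^\flat=g-L^{-1}T(\P\hat f-\sS\mm)$. For $|\xi|>\rho$ the same difference equals $\Pp g-\hat\Psi$, and there the norm of $w_\ell\hat\Psi$ decays exponentially. Also $\|w_{-k}f^\flat\|\le C_kt^{-k}\|f_0\|$ for every $k>0$, so $\P f^\flat$ decays faster than any power of $t$. Using \eqref{fluidprof} and letting $\rho\to0$, we obtain \eqref{main2}.

\emph{Step 5. The constant.} After the change of variables $\xi\mapsto\xi/\sqrt t$,
\[
t^{\frac52}\|w_\ell\Psi\|^2=\int\Big|\sum_ce^{-\ii c\sqrt t|\xi|}\,w_\ell L^{-1}(v\cdot\xi)e^{-|\xi|^2\bD}\Pi_c\mm\Big|_2^2\frac{\rmd\xi}{(2\pi)^3}.
\]
The cross terms tend to zero by the Riemann--Lebesgue lemma, so the limit is $\mathcal Q_\ell(\mm)$. Next, $\|w_\ell f^\flat\|=\|w_\ell e^{-\nu t}f_0\|=O(t^{-5/4})$ by \eqref{tail}. The inner product of $w_\ell\Psi$ and $w_\ell f^\flat$ is at most $\|w_{2\ell+2}\Psi\|\|w_{-2}f^\flat\|=O(t^{-13/4})$. So \eqref{main2} implies \eqref{main3}.

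Finally let $\mm\ne0$. For each $\xi\ne0$, one of the vectors $e^{-|\xi|^2\bD}\Pi_c\mm$ is a nonzero eigenvector of $\sE$, and hence is not a multiple of $\mu^{1/2}$. By \eqref{null}, $\mathcal Q_\ell(\mm)>0$.
\end{proof}

\section{Appendix}

\subsection{The range of rates}
The obstruction at $r=7/4$ is nonlinear. It is analogous to the one found by Miyakawa--Schonbek \cite{MS} for the Navier--Stokes equations.

\begin{proposition}\label{prop:74}
There is a bounded solution with $[f_0]_k+\{f_0\}_r<\infty$ for all $k$ and $r$, such that $\|\Pp f(t)\|_*$ is not $O(t^{-r})$ for any $r>7/4$.
\end{proposition}

\begin{proof}
Let $e=(v_1+v_2)\mu^{1/2}$, and let $p$ be the multiple of $e\mathbf 1_{|v|\le1}$ with $\P p=e$. Take $f_0=\varepsilon\chi(x)p(v)$, where $\chi\ne0$ is a real Schwartz function and $\hat\chi$ vanishes near the origin. All the stated quantities are finite. For small $\varepsilon$, Proposition \ref{prop:small} gives a bounded solution $f=f^\varepsilon$. Set
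\[
\mathcal B(g,h)=\jb{\Gamma(g,h),L^{-1}(v_1v_2\mu^{\frac12})},\qquad\Sigma(f)=\int_0^\infty\!\!\int\mathcal B(f,f)\rmd x\rmd t .
\]
The integral converges by \eqref{G3} and \eqref{L2t}.

Suppose that $\|\Pp f\|_*=O(t^{-r})$ with $r>7/4$. In \eqref{back} put $\xi=\zeta/\sqrt t$, multiply by $\sqrt t$, and let $t\to\infty$ in $L^2(|\zeta|\le1)$. The left side vanishes for large $t$. The term with $V(t)$ is $O(t^{7/4-r})$ by \eqref{Vdecay}, and the remainder is $O(t^{-1/4})$. Dominated convergence then gives $\int_0^\infty\!\int\Phi_1(\zeta)\Gamma\rmd x\rmd t=0$ for all $\zeta$. Taking $\zeta=(1,0,0)$ and testing with $v_2\mu^{1/2}$, we get $\Sigma(f)=0$.

It remains to choose $\chi$ and $\varepsilon$ with $\Sigma(f^\varepsilon)\ne0$. Let $g=e^{-t(T+L)}p$ and $\hat f^{\rm lin}=\hat\chi g$. By \eqref{G1} and \eqref{growth}, $f^\varepsilon(t)/\varepsilon\to f^{\rm lin}(t)$ in $L^2$ for each $t$. With \eqref{L2t} this gives
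\[
\varepsilon^{-2}\Sigma(f^\varepsilon)\to\Sigma(f^{\rm lin})=\int|\hat\chi|^2\,\Theta(\xi)\frac{\rmd\xi}{(2\pi)^3},\qquad\Theta(\xi)=\operatorname{Re}\int_0^\infty\mathcal B(g,\bar g)\rmd t .
\]
The energy identity gives $\int_0^\infty|\Pp g|_*^2\rmd t\le C$. For $|\xi|\le\rho_0$, Lemma \ref{lem:fluid} then gives $\int_0^\infty|g-\sS e|_*^2\rmd t\le C$.

On the plane $\{(a\cdot v)\mu^{1/2}:a\perp n\}$, symmetry shows that $\sE=0$ and that $\bD$ is a scalar $d_0>0$. The distance from $e$ to this plane is $O(|n_1|+|n_2|)$. Consequently
\[
2d_0|\xi|^2\Theta(\xi)=\mathcal B(e,e)+O(|n_1|+|n_2|+|\xi|).
\]
Expanding $Q(G,G)=0$ to second order in $s$ for the Maxwellian $G=\mu\exp(s(v_1+v_2))$ gives $\Gamma(e,e)=\frac12L(\mu^{-1/2}e^2)$. Hence
\[
\mathcal B(e,e)=\frac12\int(v_1+v_2)^2v_1v_2\,\mu\rmd v=1 .
\]
So $\Sigma(f^{\rm lin})>0$ if $\hat\chi$ is supported close to $\pm(0,0,\delta)$ with $\delta$ small. Then $\Sigma(f^\varepsilon)>0$ for small $\varepsilon$.
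\end{proof}

\subsection{The role of boundedness}
The last example uses the spreading argument of Pulvirenti--Wennberg \cite{PW}, in the inhomogeneous form of Mouhot \cite{Mouhot}.

\begin{proposition}\label{prop:heat}
Let $b=\cos\theta$ and $a=1/200$. There are $0\le f_0\in C_c^\infty(\R^6)$ and $t_*>0$ such that \eqref{BE} has a unique mild solution $F\ge0$ with $e^{a|v|^2}F$ bounded on $[0,t_*]$, and $\|w_\ell\Pp f(t_*)\|=\infty$ for every $\ell$.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth with $\mathbf 1_{|x|\le1}\le\chi(x)\le\mathbf 1_{|x|\le2}$. For $\Lambda\ge1$ put
\[
F_0=\mu+e^{-4a\Lambda^2}\chi\Big(\frac x{3\Lambda}\Big)\chi\Big(\frac v\Lambda\Big)\le2e^{-a|v|^2}.
\]
By conservation of energy, $Q$ is a bounded bilinear map on $e^{-a|v|^2}L^\infty$. As in Proposition \ref{prop:small}, there is a unique solution with $0\le F\le4e^{-a|v|^2}$ on $[0,t_*]$, where $t_*\le1$ does not depend on $\Lambda$. Its loss term is at most $CF$. The constants below are also independent of $\Lambda$.

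Let $R\ge1$, $0<\delta\le\frac12$ and $|v|^2\le2(1-\delta)R^2$. If $|u|^2\le\delta R^2$ and $|\sigma\cdot(u+v)|\le\frac\delta2|u+v|$, then
\[
|u'|^2,\ |v'|^2\le\tfrac12(|u|^2+|v|^2)(1+\tfrac\delta2)\le R^2 .
\]
The gain term therefore satisfies
\begin{equation}\label{spread}
Q_+(\mathbf 1_{|\cdot|\le R},\mathbf 1_{|\cdot|\le R})(v)\ge\lambda R^{3+\gamma}\delta^{\frac52}\ge\lambda\delta^{\frac52}.
\end{equation}
Set $R_0=\Lambda$ and $R_{j+1}^2=2(1-2^{-j-1})R_j^2$, so that $2^{j-2}\Lambda^2\le R_j^2\le2^j\Lambda^2$. Let
\[
t_j=t_*\sum_{i=1}^j4^{-i}<t_*,\qquad x_j=2\Lambda-t_*\sum_{i=1}^j4^{-i}R_i>\Lambda .
\]
We claim that $F\ge a_j$ for $t_j\le t\le t_*$, $|x|\le x_j$ and $|v|\le R_j$, where
\[
a_0=\lambda e^{-4a\Lambda^2},\qquad a_{j+1}=\lambda\,32^{-j}a_j^2 .
\]
For $j=0$ this follows by dropping the gain term. For the induction step, apply Duhamel's formula on $[t-4^{-j-1}t_*,t]$ together with \eqref{spread}.

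For large $\Lambda$ it follows that $\log(1/a_j)\le2^j(4a\Lambda^2+C)\le20aR_j^2$. Since $R_j^2\le2R_{j-1}^2$, we get
\[
F(t_*,x,v)\ge e^{-40a|v|^2}=e^{-|v|^2/5}\qquad\text{for }|x|\le\Lambda<|v| .
\]
On this set $f(t_*)$ grows at least like $e^{|v|^2/20}$, whereas $\P f(t_*)$ has Gaussian decay.
\end{proof}

\end{document}
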